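\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Koecher--Maass series and Hardy's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Hardy's theorem for Koecher--Maass series of genus two, whose functional equation has degree four. For level one Siegel cusp forms with real coefficients, we find infinitely many zeros on the critical line in two cases: for the series twisted by any Maass cusp form; and for the untwisted series of any form orthogonal to the Saito--Kurokawa lifts. In the second case there are $\gg T^{1/3}$ zeros of odd order up to height $T$, with gaps $O(T^{3/4})$. All results are unconditional.
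\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hardy \cite{hardy} proved in 1914 that $\zeta(s)$ has infinitely many zeros on its critical line. The same was later shown for the $L$-function of Ramanujan's cusp form \cite{wilton}, for binary Epstein zeta functions \cite{PT}, and for ideal class zeta functions of quadratic fields \cite{CN}; see \cite{RY} for further examples and \cite{hafner,rezvyakova} for positive proportions. All of these series have degree at most two. In higher degree the classical argument fails by a power of the height, and the results we know of in the literature either use a factor of degree at most two or average over a family, as in \cite{CKLT}. In particular, we know of no result on the critical zeros of the degree four series which Maass \cite{maass} and Koecher \cite{koecher} attached to Siegel modular forms of genus two.

Throughout, $F(\Omega)=\sum_Q a(Q)e(\tr Q\Omega)$ is a nonzero cusp form of weight $k$ for $\Sp_4(\Z)$ with real Fourier coefficients. Necessarily $k\geqslant10$. Here $e(x)=e^{2\pi ix}$, and $Q$ runs over positive definite half-integral symmetric $2\times2$ matrices. Let $\epsilon(Q)$ be the order of the stabilizer of $Q$ in $\SL_2(\Z)$. Our main theorem concerns the Koecher--Maass series
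\[
D(s,F)=\sum_{Q/\SL_2(\Z)}\frac{a(Q)}{\epsilon(Q)(\det Q)^s},
\]
whose critical line is $\Re s=\frac k2$.

\begin{theorem}\label{thm:main}
Suppose that $k$ is even, that $F$ is orthogonal to the Saito--Kurokawa lifts, and that $D(s,F)$ is not identically zero. There are constants $c,C>0$, depending on $F$, such that for all sufficiently large $T$:
\begin{enumerate}
\item $D(s,F)$ has a zero $\frac k2+it$ of odd order with $T<t<T+CT^{3/4}$;
\item $D(s,F)$ has at least $cT^{1/3}$ zeros $\frac k2+it$ of odd order with $0<t<T$.
\end{enumerate}
\end{theorem}

No Euler product is assumed, and $F$ need not be an eigenform. When it is one, the coefficients of $D(s,F)$ at fundamental discriminants are essentially square roots of central $L$-values \cite{FM}. The series is nonzero as soon as $a(Q)\neq0$ for $Q$ of discriminant $-3$ or $-4$, as happens for the non-lift of weight $20$ \cite{skoruppa}. For odd $k$ it vanishes identically.

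The proof uses orthogonality to just one lift, the form $\Psi$ of \eqref{eq:Psi}. So the orthogonality hypothesis can be replaced by a single linear condition in each weight. We do not settle the untwisted problem when that condition fails.

Maass also considered twists by a Maass cusp form $u$ for $\SL_2(\Z)$, viewed as a function on positive definite matrices of determinant one:
\[
D(s,F,u)=\sum_{Q/\SL_2(\Z)}\frac{a(Q)\,u\big(Q/\sqrt{\det Q}\big)}{\epsilon(Q)(\det Q)^s}.
\]
These twists appear in Imai's converse theorem \cite{imai}. For them no form has to be excluded.

\begin{theorem}\label{thm:twisted}
Let $u$ be a real-valued Maass cusp form for $\SL_2(\Z)$. If $D(s,F,u)$ is not identically zero, then it has infinitely many zeros of odd order on the line $\Re s=\frac k2$.
\end{theorem}

When $F$ is a Saito--Kurokawa lift, $D(s,F,u)$ is a Rankin--Selberg convolution of two forms of half-integral weight \cite{DI}, so these convolutions are included.

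Both theorems come from evaluating the inverse Mellin transform of the completed series in two ways. If the series has no sign changes on the critical line, the transform is large. It is also an average of $F$ over a surface in Siegel space, and Hecke's bound for $F$ misses a contradiction by a factor $T^{1/2}$. The new observation is that the relevant surfaces all lie in one copy of hyperbolic $3$-space, preserved by $\SL_2(\Z[i])$, where they are the surfaces equidistant from a plane. The spectral gap of $\SL_2(\Z[i])$ then saves nearly a factor $T$.

Section \ref{sec:hardy} sets up the transform, and Section \ref{sec:space} constructs the copy of hyperbolic space. Section \ref{sec:twisted} proves Theorem \ref{thm:twisted}, which shows the method in its simplest form. Treating expanding averages by the wave equation or by spectral theory goes back to \cite{LP,DRS}.

Section \ref{sec:untwisted} proves Theorem \ref{thm:main} in three steps:
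\begin{itemize}
\item Section \ref{sec:sk} shows that a certain period of $F$ vanishes. The link between such periods and lifts is due to Oda \cite{oda}, and uses series of a kind introduced by Zagier \cite{zagier}. We give a direct proof of the case we need.
\item Section \ref{sec:complex} bounds the surface averages at complex distances. The use of holomorphic continuation to bound spectral coefficients follows Sarnak \cite{sarnak} and Bernstein--Reznikov \cite{BR}. Remark \ref{rem:sk} explains what happens for the excluded forms.
\item Section \ref{sec:proof} detects zeros in short intervals by the mean square comparison of Hardy and Littlewood \cite{HL}.
\end{itemize}

\section{Hardy functions}\label{sec:hardy}

Let $\fH$ be the Siegel upper half space of genus two. Identify the set $\cW$ of positive definite symmetric matrices of determinant one with the hyperbolic plane $\SL_2(\R)/\mathrm{SO}(2)$ by $m\mapsto mm^t$. Write $dW$ for hyperbolic area and $S=\SL_2(\Z)\backslash\cW$. With $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ we have $W^{-1}=JWJ^t$, so $W$ and $W^{-1}$ define the same point of $S$.

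From now on $u$ is either the constant $1$ or a real Maass cusp form. Write $\Delta_Su=-\mu u$ with $\mu=\frac14+\nu^2$. Put $D(s)=D(s,F,u)$, and assume $D\not\equiv0$. Implied constants may depend on $F$ and $u$. We fix an even smooth function $w\geqslant0$, compactly supported in $(-1,1)$, with $\int w=1$. Fourier transforms are normalized by $\hat w(\xi)=\int w(x)e^{-i\xi x}dx$. We will often use Hecke's bound
\begin{equation}\label{eq:hecke}
F(\Omega)\ll(\det\Im\Omega)^{-k/2}.
\end{equation}

For $\Re\tau>0$ define the holomorphic function
\[
\Phi(\tau)=\int_SF(i\tau W)u(W)\,dW,
\]
and set
\[
\gamma(s)=\sqrt\pi\,(2\pi)^{-2s}\,\Gamma\!\left(s-\tfrac14+\tfrac{i\nu}2\right)\Gamma\!\left(s-\tfrac14-\tfrac{i\nu}2\right),\qquad\Lambda(s)=\gamma(s)D(s).
\]

\begin{lemma}[Maass \cite{maass}]\label{lem:fe}
We have $\Lambda(s)=\int_0^\infty\Phi(\tau)\tau^{2s}\frac{d\tau}\tau$ and $\Lambda(s)=(-1)^k\Lambda(k-s)$. The function $D$ is entire and of polynomial growth in vertical strips.
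\end{lemma}

\begin{proof}
We have $\tr(W_0^{-1}W)=2\cosh d(W,W_0)$, and the Selberg transform of $e^{-x\cosh d}$ is given by
\[
\int_\cW e^{-x\cosh d(W,W_0)}u(W)\,dW=\sqrt{8\pi/x}\,K_{i\nu}(x)\,u(W_0).
\]
Unfolding each class of $Q$ therefore gives, for $\tau>0$,
\[
\Phi(\tau)=\sum_{Q/\SL_2(\Z)}\frac{2a(Q)\,u(Q/\sqrt{\det Q})}{\epsilon(Q)}\sqrt{8\pi/x_Q}\,K_{i\nu}(x_Q),\qquad x_Q=4\pi\tau\sqrt{\det Q}.
\]
Termwise integration proves the first formula for large $\Re s$. The series also shows that $\Phi$ decays exponentially as $\tau\to\infty$. The relation $F(-\Omega^{-1})=(\det\Omega)^kF(\Omega)$ gives
\begin{equation}\label{eq:Phife}
\Phi(1/\tau)=(-1)^k\tau^{2k}\Phi(\tau).
\end{equation}
So $\Lambda$ is entire, is bounded in vertical strips, and satisfies the functional equation. Stirling's formula and the Phragm\'en--Lindel\"of principle give the growth of $D$.
\end{proof}

Since $D$ has real coefficients, the \emph{Hardy function}
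\[
Z(t)=\frac{i^k\Lambda(\frac k2+it)}{|\gamma(\frac k2+it)|}
\]
is real. It satisfies $|Z(t)|=|D(\frac k2+it)|$, and its sign changes are the critical zeros of odd order. For $0<\Re\phi<\pi$ define
\[
V(\phi)=\int_\R Z(t)\,\big|\gamma(\tfrac k2+it)\big|\,e^{(\pi-2\phi)t}\,dt.
\]
By Stirling's formula, uniformly for $0<\eps\leqslant1$,
\begin{equation}\label{eq:stirling}
\big|\gamma(\tfrac k2+it)\big|e^{(\pi-2\eps)t}\ 
\begin{cases}\asymp t^{k-3/2}e^{-2\eps t}&t\geqslant1,\\ \ll e^{-|t|}&t\leqslant1.\end{cases}
\end{equation}
Mellin inversion gives $\tau^k\Phi(\tau)=\frac1\pi\int\Lambda(\frac k2+it)\tau^{-2it}dt$ for $\tau>0$, and hence for $\Re\tau>0$. Thus
\begin{equation}\label{eq:V}
V(\phi)=\pi i^k\tau^k\Phi(\tau),\qquad\tau=ie^{-i\phi}.
\end{equation}
In particular \eqref{eq:hecke} implies, uniformly in real $\eta$,
\begin{equation}\label{eq:trivial}
V(\eps+i\eta)\ll\eps^{-k}\qquad(0<\eps\leqslant1).
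\end{equation}

\begin{lemma}\label{lem:lower}
If $T$ is large, $T^{1/2}\leqslant H\leqslant T/2$, and $T\leqslant t_0\leqslant2T$, then
\[
\int_\R|Z(t)|\,w\!\left(\frac{t-t_0}H\right)dt\gg H.
\]
\end{lemma}

\begin{proof}
Write $4^{-s}D(s)=\sum_{n\geqslant1}b_nn^{-s}$, and fix $n_0$ with $b_{n_0}\neq0$. The $b_n$ grow at most polynomially. Let $s=\frac k2+it$ with $|t|\leqslant3T$, and let $N$ be a large fixed power of $T$. Moving the contour in $\frac1{2\pi i}\int4^{-s-z}D(s+z)\Gamma(z)N^zdz$ to $\Re z=-\frac12$ gives
\[
4^{-s}D(s)=\sum_nb_nn^{-s}e^{-n/N}+O(T^{-1}).
\]
Multiply by $n_0^sw((t-t_0)/H)$ and integrate in $t$. The term $n=n_0$ gives $(b_{n_0}+o(1))H$. Each other term has a factor $\hat w(H\log(n/n_0))\ll_AH^{-A}$. Since $H\geqslant T^{1/2}$, their total is $o(1)$.
\end{proof}

\begin{remark}\label{rem:goal}
If $Z$ has only finitely many sign changes, then \eqref{eq:stirling} and Lemma \ref{lem:lower} with $H=T/2$ give $|V(1/T)|\gg T^{k-1/2}$. So we must improve \eqref{eq:trivial} by more than $T^{1/2}$.
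\end{remark}

\section{Hyperbolic space}\label{sec:space}

Let $G=\SL_2(\C)$ and $\Gamma=\SL_2(\Z[i])$. Identify $\C^2$ with $\R^4$ by $x+iy\mapsto(x,\xi)$, where $\xi=Jy$. The determinant form on $\C^2$ becomes $\omega'+i\omega$, with
\[
\omega=dx_1\wedge d\xi_1+dx_2\wedge d\xi_2,\qquad\omega'=dx_1\wedge dx_2-d\xi_1\wedge d\xi_2.
\]
A real-linear map which preserves the determinant form is complex-linear. Hence $G$ is identified with the stabilizer of $\omega'$ in $\Sp_4(\R)$, and $\Gamma$ with its stabilizer in $\Sp_4(\Z)$. Explicitly, for real matrices $A$ and $B$,
\begin{equation}\label{eq:embed}
A+iB\longmapsto\begin{pmatrix}A&BJ\\JB&JAJ^{-1}\end{pmatrix}.
\end{equation}
We let $G$ act on $\fH$ through \eqref{eq:embed}. Define
\[
q(\Omega)=\frac{1-\det\Omega}2,\qquad\rho(\Omega)=\frac{|q(\Omega)|^2}{\det\Im\Omega},\qquad f(\Omega)=q(\Omega)^kF(\Omega).
\]

\begin{lemma}\label{lem:f}
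The function $\rho$ is $G$-invariant. The holomorphic function $f$ is $\Gamma$-invariant, and $f\ll\rho^{k/2}$.
\end{lemma}

\begin{proof}
The value of $\omega'$ on the two columns of $\binom\Omega I$ is $-2q(\Omega)$. A symplectic matrix $h$ sends $\binom\Omega I$ to $\binom{h\Omega}Ij(h,\Omega)$, where $j$ is the usual matrix factor of automorphy. So $q(h\Omega)\det j(h,\Omega)=q(\Omega)$ for $h\in G$. This gives both invariances. The bound is \eqref{eq:hecke}.
\end{proof}

The image of $\SU(2)$ is orthogonal, so it fixes $iI$. Thus $h\mapsto f(h\cdot iI)$ defines a function, still written $f$, on the finite volume orbifold
\[
X=\Gamma\backslash\HH^3,\qquad\HH^3=G/\SU(2).
\]
By Lemma \ref{lem:f}, the holomorphic functions $\Omega\mapsto f(h\Omega)$ are bounded near $iI$ uniformly in $h$. By Cauchy's estimates, every $\Delta^jf$ is bounded on $X$.

The orbit of the base point of $\HH^3$ under $\SL_2(\R)$ is a totally geodesic plane $\Pi\cong\cW$. Its orbit under the Hermitian matrices
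\[
h_r=\cosh(r/2)\,I+i\sinh(r/2)\,J
\]
is a unit speed geodesic normal to $\Pi$. Give the point $mh_r\SU(2)$, where $m\in\SL_2(\R)$, the coordinates $(W,r)$ with $W=mm^t$. The metric is then $dr^2+\cosh^2r\,ds_\cW^2$. The volume element is $\cosh^2r\,dr\,dW$, and
\begin{equation}\label{eq:laplace}
\cosh r\cdot(\Delta+1)\psi=\left(\partial_r^2+\frac{\Delta_S}{\cosh^2r}\right)(\cosh r\cdot\psi).
\end{equation}

By \eqref{eq:embed}, $m$ acts on $\fH$ by $\Omega\mapsto m\Omega m^t$, and $h_r\cdot iI=i\tau(r)I$, where
\[
\tau(r)=\frac{1+i\tanh(r/2)}{1-i\tanh(r/2)}=\frac{1+i\sinh r}{\cosh r}.
\]
So the point $(W,r)$ maps to $i\tau(r)W\in\fH$. The function $\tau$ maps the strip $|\Im r|<\frac\pi2$ onto the right half plane. On this strip we may therefore define the holomorphic function
\[
g(r)=\cosh r\int_Sf\big(i\tau(r)W\big)u(W)\,dW.
\]

\begin{proposition}\label{prop:identity}
We have $g(-r)=(-1)^kg(r)$. If $0<\Re\phi<\pi$ and $r=\log\cot(\phi/2)$, then
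\[
V(\phi)=\pi i^k(\sin\phi)^{1-k}g(r).
\]
\end{proposition}

\begin{proof}
With $\tau=\tau(r)$ we have $q(i\tau W)=\frac12(1+\tau^2)=\tau/\cosh r$. Hence $g(r)=(\cosh r)^{1-k}\tau^k\Phi(\tau)$. Since $\tau(-r)=1/\tau(r)$, the first claim follows from \eqref{eq:Phife}. If $e^r=\cot(\phi/2)$, then $\cosh r=1/\sin\phi$ and $\tau(r)=ie^{-i\phi}$. The second claim now follows from \eqref{eq:V}.
\end{proof}

The spectral input is the absence of exceptional eigenvalues for the Picard group.

\begin{theorem}[{see \cite[Chs.\ 7 and 8]{EGM}}]\label{thm:gap}
On the orthogonal complement $L^2_0(X)$ of the constants, the spectrum of $-\Delta$ is contained in $[1,\infty)$.
\end{theorem}

Thus $L=\sqrt{-\Delta-1}$ is a nonnegative self-adjoint operator on $L^2_0(X)$. In particular, $\cos(\sigma L)$ is a contraction for real $\sigma$.

\section{Twists by Maass forms}\label{sec:twisted}

In this section $u$ is a cusp form.

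\begin{proposition}\label{prop:twisted}
For real $r\geqslant0$ we have $g(r)\ll1+r$.
\end{proposition}

\begin{proof}
Let $f_0$ be the projection of $f$ to $L^2_0(X)$, and put $\psi_\sigma=\cos(\sigma L)f_0$ for $\sigma\in\R$. Each norm $\|\Delta^j\partial_\sigma^l\psi_\sigma\|_2$ is bounded uniformly in $\sigma$.

A unit ball in $\HH^3$ whose centre is at distance $d$ from the base point maps to $X$ with multiplicity $O(e^{4d})$. By local elliptic estimates, each derivative of $\psi_\sigma$ is $O(e^{2d})$ at the centre, uniformly in $\sigma$. If $W$ has height $y$ in the standard fundamental domain for $S$, then $(W,r)$ has $d\leqslant|r|+\log y+O(1)$. Meanwhile $u$ and its derivatives decay exponentially in $y$. Hence
\[
U(r,\sigma)=\cosh r\int_S\psi_\sigma(W,r)u(W)\,dW
\]
is smooth, and each of its derivatives is bounded uniformly in $\sigma$ when $r$ is bounded. We may also integrate by parts on $S$. Since $\partial_\sigma^2\psi_\sigma=(\Delta+1)\psi_\sigma$, equation \eqref{eq:laplace} gives
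\[
U_{rr}-U_{\sigma\sigma}=\frac\mu{\cosh^2r}\,U.
\]

Regard $r$ as the time variable. D'Alembert's formula reads
\[
U(r,\sigma)=\frac{U(0,\sigma+r)+U(0,\sigma-r)}2+\frac12\int_{\sigma-r}^{\sigma+r}U_r(0,\sigma')\,d\sigma'+\frac\mu2\int_0^r\int_{|\sigma'-\sigma|\leqslant r-r'}\frac{U(r',\sigma')}{\cosh^2r'}\,d\sigma'dr'.
\]
So the locally bounded function $N(r)=\sup_\sigma|U(r,\sigma)|/(1+r)$ satisfies
\[
N(r)\leqslant C+\mu\int_0^r\frac{1+r'}{\cosh^2r'}N(r')\,dr'.
\]
By Gr\"onwall's inequality $N$ is bounded. Finally $\int_Su=0$, so $g(r)=U(r,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twisted}]
Propositions \ref{prop:identity} and \ref{prop:twisted} give $V(1/T)\ll T^{k-1}\log T$. By Remark \ref{rem:goal}, $Z$ changes sign infinitely often.
\end{proof}

\section{Untwisted series}\label{sec:untwisted}

In this section $u=1$ and $k$ is even, so $g$ is even. The mean of $f$ over $X$ now contributes to $g$, and we deal with it first.

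\subsection{Saito--Kurokawa lifts}\label{sec:sk}

Write $d\mid Q$ if $Q/d$ is half-integral. The space of Saito--Kurokawa lifts is the Maass space \cite[\S6]{EZ}. It consists of the cusp forms whose $Q$th coefficient has the shape
\begin{equation}\label{eq:maass}
\sum_{d\mid Q}d^{k-1}c\big(\det(Q/d)\big)
\end{equation}
for some function $c$. Define
\[
\cV=\{v=(A,B,C)\in\Z\times\mathrm{Sym}_2(\Z)\times\Z:\det B-AC=1\}
\]
and
\begin{equation}\label{eq:Psi}
\Psi(\Omega)=\sum_{v\in\cV}p_v(\Omega)^{-k},\qquad p_v(\Omega)=A\det\Omega+\tr(B\Omega)+C.
\end{equation}

The polynomials $p_v$ with $v$ real are the values on $\binom\Omega I$ of the $2$-forms $\beta$ with $\beta\wedge\omega=0$, and this correspondence is bijective. So $\Sp_4(\R)$ acts linearly on $v$ by $p_{vh}(\Omega)=p_v(h\Omega)\det j(h,\Omega)$. The vector $v_0=(1,0,-1)$ corresponds to $\omega'$. Hence its stabilizer in $\Sp_4(\Z)$ is $\Gamma$.

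\begin{lemma}\label{lem:orbit}
The set $\cV$ is the union of the $\Sp_4(\Z)$-orbits of $v_0$ and $-v_0$.
\end{lemma}

\begin{proof}
Write $M^*$ for the adjugate of $M$. Translation by a symmetric matrix $M$ and the inversion $\Omega\mapsto-\Omega^{-1}$ send $(A,B,C)$ to
\[
(A,\ B+AM^*,\ C+\tr BM+A\det M)\qquad\text{and}\qquad(C,-B^*,A).
\]
These maps generate the symplectic group over $\Z$ and over $\R$, and they preserve $\det B-AC$.

Let $v\in\cV$. If $|A|\geqslant2$, translate so that the entries of $B$ have size at most $|A|/2$. Then $|C|\leqslant|A|/2+1/|A|<|A|$, so inversion decreases $|A|$. If $A=0$, then $\det B=1$ forces $\gcd(B_{11},2B_{12},B_{22})=1$. We can then translate to get $C=1$, and invert. So we may assume $|A|=1$, and translating to $B=0$ gives $\pm v_0$.
\end{proof}

Whenever $\det B-AC=1$ we have $|p_v(iI)|^2=A^2+\tr(B^2)+C^2+2$. Hence, at $\Omega=h\cdot iI$,
\[
\frac{|p_v(\Omega)|^2}{\det\Im\Omega}=|p_{vh}(iI)|^2\gg\|h\|^{-4}|v|^2.
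\]
Since $k>5$, the series \eqref{eq:Psi} converges absolutely and locally uniformly to a modular form of weight $k$. The sum of the absolute values of its terms has polynomial growth on Siegel sets.

\begin{lemma}\label{lem:lift}
The form $\Psi$ is a Saito--Kurokawa lift.
\end{lemma}

\begin{proof}
We compute the Fourier expansion for $\det\Im\Omega>2$. By the Lipschitz formula, the terms with $A=0$ give a constant times
\[
\sum_{B>0,\ \det B=1}\ \sum_{d\geqslant1}d^{k-1}e(d\tr B\Omega).
\]
A half-integral matrix of determinant one is integral, so these coefficients have the shape \eqref{eq:maass}.

The terms with $A<0$ duplicate those with $A>0$. For $A>0$ we have $p_v(\Omega)=A\big(\det(\Omega+B^*/A)-A^{-2}\big)$. We use Siegel's formula \cite{siegel}: for integers $l>3$,
\[
\sum_{M\in\mathrm{Sym}_2(\Z)}\det(\Omega+M)^{-l}=c_l\sum_{Q>0}(\det Q)^{l-3/2}e(\tr Q\Omega),\qquad c_l=\frac{(-4\pi^2)^l}{2\sqrt\pi\,\Gamma(l)\Gamma(l-\frac12)}.
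\]
Since $|\det\Omega|\geqslant\det\Im\Omega$, we may expand $p_v^{-k}$ by the binomial series. The $Q$th coefficient of the terms with $A>0$ is then
\begin{equation}\label{eq:coef}
\sum_{A\geqslant1}A^{k-3}\mathcal J\!\left(\frac{\det Q}{A^2}\right)\sum_{\substack{B\bmod A\\\det B\equiv1\ (A)}}e\!\left(\frac{\tr QB}A\right),\qquad\mathcal J(x)=\sum_{j\geqslant0}\binom{k+j-1}jc_{k+j}x^{k+j-3/2}.
\end{equation}

Detect the congruence with additive characters $b\bmod A$, and sort them by $d=\gcd(b,A)$. The sum over $B$ vanishes unless $d\mid Q$. So the inner sum in \eqref{eq:coef} equals $A^{-1}\sum_{d\mid A,\,d\mid Q}d^3K(Q/d,A/d)$, where
\[
K(Q,A)=\sum_{\substack{b\bmod A\\(b,A)=1}}\ \sum_{B\bmod A}e\!\left(\frac{b(\det B-1)+\tr QB}A\right).
\]
Let $Q=\left(\begin{smallmatrix}n&l/2\\l/2&m\end{smallmatrix}\right)$ and $b\bar b\equiv1\bmod A$. Summing over the diagonal entries of $B$ and rescaling the remaining entry gives
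\[
K(Q,A)=A\sum_{\substack{b\bmod A\\(b,A)=1}}\ \sum_{y\bmod A}e\!\left(-\frac{b+\bar b(y^2-ly+nm)}A\right).
\]
A monic integral quadratic is determined up to integer translation by its discriminant. So $K(Q,A)$ depends on $Q$ only through $\det Q$. Therefore \eqref{eq:coef} equals
\[
\sum_{d\mid Q}d^{k-1}\sum_{A\geqslant1}A^{k-4}\mathcal J\!\left(\frac{\det(Q/d)}{A^2}\right)K(Q/d,A),
\]
which has the shape \eqref{eq:maass}. The rearrangement is justified because the terms are $O_Q(A^{3-k})$. Only positive definite $Q$ have occurred, so $\Psi$ is cuspidal.
\end{proof}

\begin{proposition}\label{prop:period}
We have $\int_Xf=0$ if and only if $\langle F,\Psi\rangle=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:f}, the function $\mathcal P(\Omega)=\int_{\Gamma\backslash G}f(h\Omega)\,dh$ is holomorphic and $G$-invariant on $\fH$. With $dh$ suitably normalized, it equals $\int_Xf$ at the points $i\tau(r)W$ with $r$ real. By holomorphy in $\tau$, it has the same value at all $i\tau W$ with $\Re\tau>0$. These points include every $iY$ with $Y>0$, so $\mathcal P$ is constant.

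By Lemma \ref{lem:orbit}, $\Psi$ is a positive multiple of the Poincar\'e series of $q^{-k}$ over $\Gamma\backslash\Sp_4(\Z)$. Since $F$ decays rapidly, we may unfold the Petersson product. Up to a positive constant, it equals
\[
\int_{\Gamma\backslash\Sp_4(\R)}(f\rho^{-k})(x\cdot iI)\,dx=\int_{G\backslash\Sp_4(\R)}\mathcal P(x\cdot iI)\,\rho(x\cdot iI)^{-k}\,dx.
\]
These integrals converge absolutely, and $\rho>0$. The result follows.
\end{proof}

\subsection{Complex distances}\label{sec:complex}

Assume now that $f\in L^2_0(X)$. For $\sigma$ in the strip $|\Im\sigma|<\frac\pi2$, write $\delta(\sigma)=\frac\pi2-|\Im\sigma|$. This subsection proves the following estimate.

\begin{proposition}\label{prop:strip}
Uniformly in the strip,
\[
\int_{-1}^1|g(\sigma+r)|^2\,dr\ll\delta(\sigma)^{-2k}+(1+|\sigma|)^4.
\]
\end{proposition}

We begin with the spectral decay of $f$.

\begin{lemma}\label{lem:decay}
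For $0<\delta\leqslant\frac\pi2$ we have $\|e^{(\pi/2-\delta)L}f\|_2\ll\delta^{-k}$. Moreover $\|(1+L^2)^{-k}e^{\pi L/2}f\|_2<\infty$.
\end{lemma}

\begin{proof}
Let $m_f$ be the spectral measure of $f$ with respect to $L$. It is a positive measure on $[0,\infty)$, and all of its moments are finite. By Lemma \ref{lem:f}, the function
\[
C(r)=\int_{\Gamma\backslash G}f\big(h\cdot i\tau(r)I\big)\,\overline{f\big(h\cdot i\tau(-\bar r)I\big)}\,dh
\]
is holomorphic in the strip. For real $r$, it is the inner product of $f$ with its mean over spheres of radius $2|r|$. The spherical function of $\HH^3$ with eigenvalue $1+t^2$ is $\sin(t\varrho)/(t\sinh\varrho)$ at radius $\varrho$. Thus
\[
\sinh(2r)\,C(r)=\int\frac{\sin2rt}t\,dm_f(t)\qquad(r\in\R).
\]

The Taylor series of the left side converges for $|r|<\frac\pi2$, and its coefficients are given by the moments of $m_f$. At $r=i\theta$, with $0<\theta<\frac\pi2$, every term is $i$ times a nonnegative number. By monotone convergence,
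\[
\int\frac{\sinh2\theta t}t\,dm_f(t)=\sin(2\theta)\,C(i\theta)\ll(\cos\theta)^{1-2k}.
\]
Here we used Lemma \ref{lem:f} and $\rho(i\tau(i\theta)I)=(\cos\theta)^{-2}$.

Take $2\theta=\pi-\delta$. For $t\geqslant1$ we have $e^{(\pi-2\delta)t}\ll\sinh(2\theta t)/(\delta t)$. Hence $\int e^{(\pi-2\delta)t}dm_f\ll\delta^{-2k}$, which is the first claim. Taking $\delta=1/R$ gives $\int_{[0,R]}e^{\pi t}dm_f\ll R^{2k}$ for $R\geqslant1$. The second claim follows by summing dyadically.
\end{proof}

Next we express $g$ through inner products on $X$. Let $r(x)$ denote the second coordinate of $x\in\HH^3$. For $\kappa\in C_c^\infty(\R)$, put
\[
P_\kappa(x)=\sum_{\alpha\in\SL_2(\Z)\backslash\Gamma}\frac{\kappa(r(\alpha x))}{\cosh r(\alpha x)}.
\]
This sum is locally finite. Indeed, the coset of $\alpha$ is determined by the integral matrix $\bar\alpha^{-1}\alpha$, and $\overline{(mh_r)}^{\,-1}mh_r=h_{2r}$ for real $m$. So $\bar\alpha^{-1}\alpha$ is bounded when $x$ and $r(\alpha x)$ are. Unfolding and \eqref{eq:laplace} give
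\begin{equation}\label{eq:unfold}
\int_XfP_\kappa=\int_\R g(r)\kappa(r)\,dr,\qquad(\Delta+1)P_\kappa=P_{\kappa''}.
\end{equation}

\begin{lemma}\label{lem:poincare}
If $\kappa$ is supported in $[-\ell,\ell]$ and $\int\kappa=0$, then $\|P_\kappa\|_{L^2(X)}\ll_\ell\|\kappa\|_{L^2(\R)}$.
\end{lemma}

\begin{proof}
On a fixed compact part of $X$, the sum has $O_\ell(1)$ nonzero terms at each point. There the bound follows from Cauchy--Schwarz and unfolding.

For the cusp, use upper half space coordinates $(z,y)$ with $z=x_1+ix_2$. Then $\Pi$ is the plane $x_2=0$, and $|\sinh r|=|x_2|/y$. If $\alpha$ has first column $(a,c)^t$ and $\Im(a\bar c)\neq0$, then $\alpha^{-1}\Pi$ is a hemisphere of radius $1/|2\Im(a\bar c)|\leqslant\frac12$. Such $\alpha$ contribute nothing when $y>e^\ell$. The remaining cosets have $\alpha\infty\in\mathbb P^1(\mathbb Q)$, and they are represented by the maps $z\mapsto\pm(z+in)$ with $n\in\Z$.

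Define $\lambda$ by $\lambda(\sinh r)=\kappa(r)/\cosh r$. Then $\int\lambda=0$ and $\|\lambda\|_2\leqslant\|\kappa\|_2$. For $y>e^\ell$, Poisson summation gives
\[
P_\kappa(z,y)=\sum_\pm\sum_{n\in\Z}\lambda\!\left(\pm\frac{x_2+n}y\right)=y\sum_\pm\sum_{n\neq0}\hat\lambda(\pm2\pi ny)\,e(nx_2).
\]
The volume element is $y^{-3}dx_1dx_2dy$. So the cusp contributes at most a constant times
\[
\sum_{n\neq0}\int_1^\infty|\hat\lambda(2\pi ny)|^2\frac{dy}y=\int_\R|\hat\lambda(\xi)|^2\left\lfloor\frac{|\xi|}{2\pi}\right\rfloor\frac{d\xi}{|\xi|}\leqslant\|\lambda\|_2^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:strip}]
Put $G_\sigma(r)=g(\sigma+r)+g(\sigma-r)$. We claim that for $\kappa\in C_c^\infty(\R)$ with $\int\kappa=0$,
\begin{equation}\label{eq:wave}
\frac12\int_\R G_\sigma(r)\kappa(r)\,dr=\int_X\big(\cos(\sigma L)f\big)P_\kappa.
\end{equation}
For real $a$ and $b$, let $\kappa_b(r)=\frac12(\kappa(r+b)+\kappa(r-b))$ and $E(a,b)=\int_X(\cos(aL)f)P_{\kappa_b}$. Lemma \ref{lem:poincare} applies to $\kappa_b$ and to all its derivatives. So $E$ is smooth, and $P_{\kappa_b}$ lies in the domain of every power of $\Delta$. By \eqref{eq:unfold}, $E_{aa}=E_{bb}$. Since $E$ is even in each variable, d'Alembert's formula gives $E(\sigma,0)=E(0,\sigma)$. As $g$ is even, this is \eqref{eq:wave} for real $\sigma$. Both sides are holomorphic in the strip, the right side by Lemma \ref{lem:decay}. This proves the claim.

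Now let $M(\sigma)=\int w(r)g(\sigma+r)\,dr$. Apply \eqref{eq:wave} with $\kappa=w''$, and move $k$ powers of $-\Delta=1+L^2$ across the integral:
\[
M''(\sigma)=\int_X\big((1+L^2)^{-k}\cos(\sigma L)f\big)\,(-\Delta)^kP_{w''}.
\]
By Lemmas \ref{lem:decay} and \ref{lem:poincare}, this is bounded in the whole strip. Hence $M(\sigma)\ll(1+|\sigma|)^2$.

For arbitrary $\kappa\in C_c^\infty(-2,2)$, apply \eqref{eq:wave} to $\kappa-(\int\kappa)w$. We have $\int G_\sigma w=2M(\sigma)$. So the same two lemmas and duality give
\[
\|G_\sigma\|_{L^2(-2,2)}\ll\delta(\sigma)^{-k}+(1+|\sigma|)^2.
\]
Finally, $G_\sigma(r)-G_{\sigma+a/2}(r+a/2)=g(\sigma+r)-g(\sigma+r+a)$. Integrating against $w(a)$ gives
\[
g(\sigma+r)=M(\sigma+r)+\int_{-1}^1w(a)\big(G_\sigma(r)-G_{\sigma+a/2}(r+a/2)\big)\,da.
\]
The proposition follows from Minkowski's inequality.
\end{proof}

\begin{remark}\label{rem:sk}
Suppose instead that $f$ has mean $c_0\neq0$ on $X$. The arguments of this subsection apply to $f-c_0$. With the mean value property, they give $g(r)=\frac\pi3c_0\cosh r+O(1+r^2)$ for real $r$. Then $|V(1/T)|\asymp T^k$, so \eqref{eq:trivial} is sharp and Hardy's comparison gives no information. This is why Theorem \ref{thm:main} needs a hypothesis on $F$.
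\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We deduce both parts from a more precise statement.

\begin{theorem}\label{thm:measure}
Suppose that $k$ is even, $\langle F,\Psi\rangle=0$, and $D(s,F)\not\equiv0$. Let $T$ be large and $T^{1/2}\leqslant H\leqslant T^{9/10}$. Let $\mathcal E$ be the set of $t_0\in[T,2T]$ such that $Z$ does not change sign in $(t_0-H,t_0+H)$. Then $\mathcal E$ has measure $\ll(T/H)^3$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:period}, $f\in L^2_0(X)$. For $1/T\leqslant\eps\leqslant2/T$, define
\[
I_\eps(t_0)=T^{3/2-k}\int_\R Z(t)\,\big|\gamma(\tfrac k2+it)\big|e^{(\pi-2\eps)t}\,w\!\left(\frac{t-t_0}H\right)dt.
\]
By \eqref{eq:stirling} and Lemma \ref{lem:lower}, $|I_\eps(t_0)|\gg H$ for $t_0\in\mathcal E$. Plancherel's theorem gives
\[
\int_\R|I_\eps(t_0)|^2dt_0=\frac{H^2T^{3-2k}}\pi\int_\R|V(\eps+i\eta)|^2|\hat w(2H\eta)|^2d\eta.
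\]
Averaging over $\eps$, we find
\begin{equation}\label{eq:measure}
|\mathcal E|\ll T^{4-2k}\int_{1/T}^{2/T}\!\int_\R|V(\eps+i\eta)|^2|\hat w(2H\eta)|^2\,d\eta\,d\eps.
\end{equation}

Write $\phi=\eps+i\eta$. The range $|\phi|\geqslant1$ contributes $O(1)$, by \eqref{eq:trivial} and the rapid decay of $\hat w$. Cover the rest by the regions $R/T\leqslant|\phi|<2R/T$, where $R=1,2,4,\dots$ and $R\leqslant T$. On such a region $|\hat w(2H\eta)|^2\ll(1+RH/T)^{-4}$.

Make the injective change of variable $r=\log\cot(\phi/2)$. On the same region,
\[
\left|\frac{d\phi}{dr}\right|=|\sin\phi|\asymp\frac RT,\qquad\Re r=\log\frac TR+O(1),\qquad\delta(r)\asymp\cos(\Im r)=\frac{\sin\eps}{|\sin\phi|}\asymp\frac1R.
\]
So $\Im r$ is confined to a set of measure $O(1/R)$. By Propositions \ref{prop:identity} and \ref{prop:strip}, the integral of $|V|^2$ over the region is
\[
\ll\left(\frac RT\right)^{4-2k}\frac{R^{2k}+(\log T)^4}R=T^{2k-4}\big(R^3+R^{3-2k}(\log T)^4\big).
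\]
Inserting this in \eqref{eq:measure} gives
\[
|\mathcal E|\ll(\log T)^4+\sum_RR^3(1+RH/T)^{-4}\ll(T/H)^3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:lift} we have $\langle F,\Psi\rangle=0$, so Theorem \ref{thm:measure} applies. Let $C_0$ be a sufficiently large constant.

Take $H=C_0T^{3/4}$. If $Z$ has no sign change in $(T,T+3H)$, then $\mathcal E\supseteq[T+H,T+2H]$. This gives $H^4\ll T^3$, which is false for large $C_0$. Part (1) follows.

Take $H=C_0T^{2/3}$. Then $|\mathcal E|\leqslant T/2$. Every point of $[T,2T]\setminus\mathcal E$ is within $H$ of a sign change. So $Z$ has at least $T/(4H)\gg T^{1/3}$ sign changes in $(0,3T)$, and part (2) follows.
\end{proof}

\end{document}
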